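\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\on}{\operatorname}
\newcommand{\cE}{{\cal E}}\newcommand{\cH}{{\cal H}}\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}\newcommand{\cL}{{\cal L}}\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}\newcommand{\cP}{{\cal P}}\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}\newcommand{\cX}{{\cal X}}
\newcommand{\ZZ}{{\mathbb Z}}\newcommand{\A}{{\mathbb A}}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\Bun}{\on{Bun}}\newcommand{\Pic}{\on{Pic}}\newcommand{\Jac}{\on{Jac}}
\newcommand{\Aut}{\on{Aut}}\newcommand{\Eis}{\on{Eis}}\newcommand{\WP}{\on{WP}}
\newcommand{\GL}{\on{GL}}\newcommand{\GO}{\on{GO}}\newcommand{\Sym}{\on{Sym}}
\newcommand{\Hom}{\on{Hom}}\newcommand{\End}{\on{End}}\newcommand{\St}{\on{St}}
\newcommand{\RG}{\on{R\Gamma}}\newcommand{\D}{\on{D}}
\newcommand{\mult}{\on{mult}}\newcommand{\add}{\on{add}}
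\newcommand{\dimrel}{\on{dim.rel}}
\renewcommand{\H}{\on{H}}\renewcommand{\P}{\on{P}}\renewcommand{\div}{\on{div}}
\newcommand{\iso}{\simeq}
\newcommand{\pair}[1]{\langle #1\rangle}
\newtheorem{Th}{Theorem}\newtheorem{Pp}{Proposition}
\newtheorem{Lm}{Lemma}\newtheorem{Cor}{Corollary}
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step #1}.}
\newcommand{\Sect}[1]{\par\bigskip\bigskip\centerline{\scshape #1}\nopagebreak}
\newcommand{\Par}{\par\bigskip\noindent}

\begin{document}
\title{Geometric Waldspurger periods via Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\phi:Y\to X$ be a connected \'etale double covering of a smooth projective curve. We give short proofs of two theorems of Lysenko: the Hecke property of the theta kernel for the pair $(\GO_2,\GL_2)$ attached to $\phi$, and the geometric Waldspurger formula. The first is reduced to the elementary rule by which the first Hecke functor acts on Fourier coefficients. The same rule gives the two local computations needed for the second. We also find that the sheaf whose cohomology is the Waldspurger period is perverse, and that the period always lies in cohomological degree zero.
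\end{abstract}

\Sect{1. Introduction and main results}

\Par 1.0 The paper \cite{L1} has two main theorems. One is the functoriality of the theta-lifting for the pair $(\GO_2,\GL_2)$. The other, which depends on it, is a geometric form of Waldspurger's formula \cite{Wa} for the square of a toric period. We reprove both.

Let $X$ be a smooth projective connected curve of genus $g$ over an algebraically closed field $k$ of characteristic $p>2$, with canonical bundle $\Omega$. Let $\phi:Y\to X$ be a connected \'etale double covering, $\sigma$ its involution, and $N:\Pic Y\to\Pic X$ the norm map of Picard stacks.

Let $\cH$ classify $M\in\Bun_2$, $B\in\Pic Y$ and an isomorphism $\det M\otimes NB\iso\Omega$. The bundle $M\otimes\phi_*B$ is symplectic, and the theta-sheaf of \cite{L2} restricts to a complex $\theta=\theta_g\oplus\theta_s$ on $\cH$, the sum of a generic and a special part (cf.~2.3). For $m\in\ZZ$ let $\cH_m$ classify $x\in X$, $M$, $B$ and $\det M\otimes (NB)(mx)\iso\Omega$. View $\theta$ also as a complex on $\cH_0=X\times\cH$.

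A representation $V$ of $\GL_2$ of central weight $m$ defines two functors $T_V,T'_V:\D(\cH_r)\to\D(\cH_{r+m})$. The first is the Hecke functor at $x$ in the variable $M$. The standard representation $\St$ corresponds to upper modifications of length one, and $\det$ to $M\mapsto M(x)$. The second acts in the variable $B$:
$$
(T'_VF)(x,M,B)=\Big(\bigoplus_{y\in\phi^{-1}(x)}\ \bigoplus_{a+b=m}V(a,b)\otimes F\big(x,M,B(ay+b\,\sigma y)\big)\Big)^{\sigma}.
$$
Here $V(a,b)$ are the weight spaces, and $\sigma$ acts on $V$ by the permutation matrix.

\begin{Th}\label{T1}
One has $T_V\theta\iso T'_V\theta$, and this complex is perverse after the shift by $\dim\cH_m$. The isomorphism respects the generic and special parts for $m$ even and exchanges them for $m$ odd.
\end{Th}

Take $V=(V^\lambda)^*$ and pull back along $Y\times\cH\to\cH_m$, $(y,M,B)\mapsto(\phi y,M,B(\mu_1y+\mu_2\sigma y))$. The result is \cite[Theorem~1]{L1}. It is $\sigma$-equivariant because it comes from $\cH_m$. By base change, the functor $\D(\Pic Y)\to\D(\Bun_2)$ with kernel $\theta$ then commutes with Hecke functors.

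Now let $\Bun_U$ be the group stack of $C\in\Pic Y$ equipped with $NC\iso\cO$, and $\mult$ its multiplication. It has two components $\Bun_U^a$, $a\in\ZZ/2\ZZ$, each a $\mu_2$-gerbe over a copy of the Prym variety, of dimension $g-1$. The map $e_\phi:\Pic Y\to\Bun_U$, $B\mapsto\sigma^*B\otimes B^{-1}$, is a $\Pic X$-torsor sending degree $j$ to the component $j\bmod 2$. Define $m_d:Y^{(d)}\to\Bun_U$ by $m_d(D)=e_\phi(\cO(-D))$, and $\phi_1:\Pic Y\to\Bun_2$ by $\phi_1(B)=\phi_*B$. Write $\Aut_E$ for the automorphic sheaf of \cite{FGV}, and $A\cJ$ for the character sheaf on $\Pic Y$ attached to a rank one local system $\cJ$.

\begin{Th}\label{T2}
Let $E$ be an irreducible rank two local system on $X$, and $\cJ$ a rank one local system on $Y$ with $N(\cJ)\iso\det E$. There is a perverse sheaf $\cK$ on $\Bun_U$, unique up to isomorphism, such that
$$
e_\phi^*\cK[\dimrel(e_\phi)]\iso A\cJ^{-1}\otimes\phi_1^*\Aut_E[\dimrel(\phi_1)].
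$$
It satisfies
\begin{equation}\label{main}
\mult_!(\cK\boxtimes\cK)\iso\bigoplus_{d\ge0}m_{d!}(\cJ\otimes\phi^*E^*)^{(d)}[d].
\end{equation}
For the periods $\WP^a=\RG_c(\Bun_U^a,\cK)$ this gives
$$
\bigoplus_{a_1+a_2=a}\WP^{a_1}\otimes\WP^{a_2}\iso\bigoplus_{d\equiv a\bmod 2}\RG\big(Y^{(d)},(\cJ\otimes\phi^*E^*)^{(d)}\big)[d],
$$
and the right hand side is a vector space in degree zero.
\end{Th}

This contains \cite[Theorem~5]{L1}. There $\cK$ is only asserted to be a sum of shifted perverse sheaves, and the last clause assumes $\phi^*E$ irreducible. The formula there also carries a constant one-dimensional vector space, which we omit because it does not change isomorphism classes.

\Par 1.1 {\scshape General notation\ } We use $\Qlb$-sheaves, $\ell\ne p$, and drop Tate twists and constant lines. Tensor products of complexes, and of line bundles, are often written by juxtaposition. Set $\phi_*\cO=\cO\oplus\cE$ and $\phi_*\Qlb=\Qlb\oplus\eta$, so that $\det\phi_*B=\cE\otimes NB$.

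We write complexes as functions. Thus $F(z)$ is the $*$-pull-back of $F$ along the map described by $z$, and $\int$ is the $!$-direct image along the map forgetting the variables indicated. Each formula is an isomorphism of complexes on the stack classifying its free variables. We write $\psi(\cdot)$ for the Artin--Schreier sheaf and $\eta(\cdot)$ for the character sheaf $A\eta$ on $\Pic X$.

For a smooth stack $S$, let $\P=\P(S)$ consist of the complexes $F$ such that $F[\dim S]$ is perverse. Duality and intermediate extension are shifted accordingly, so smooth pull-back commutes with both. Three general facts will be used.

(a) If $u$ is a linear form on a vector bundle of rank $r$, then $\int\psi(u)$ is $\Qlb[-2r]$ over the locus $u=0$ and vanishes elsewhere. The Fourier transform is a t-exact equivalence, and it commutes with duality up to the antipode.

(b) Let $S'\to S$ be smooth and surjective with geometrically connected fibres. Then $\P(S)\to\P(S')$ is fully faithful, and an object descends if its two pull-backs to $S'\times_SS'$ are isomorphic \cite[4.2.5--4.2.6]{BBD}.

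(c) The Krull--Schmidt theorem holds for bounded constructible complexes on a stack of finite type. Further, $F,F'\in\P(S)$ are isomorphic if they are so on each member of an exhaustion $S_1\subset S_2\subset\ldots$ by open substacks of finite type. Indeed, the images of $\End(F|_{S_j})$ in $\End(F|_{S_i})$ stabilize, and a surjection of finite-dimensional algebras is surjective on units. So the sets of isomorphisms form a Mittag-Leffler system.

\Par 1.2 {\scshape Earlier work and ideas of proofs}

\medskip\noindent
1.2.1 {\scshape Hecke property\ } In \cite{L1} all coweights are treated at once, by means of Whittaker categories and the geometric Casselman--Shalika formula. We need neither. For $V=\St$ it is enough to know the sheaf version of the classical rule $a_n(T_pf)=a_{np}+a_{n/p}$ (Lemma~\ref{Lhecke}). All other $V$ follow by cancellation. The device of bounding the stalks of a Fourier coefficient and then invoking self-duality comes from \cite[4.2.2]{L1}. That the first Hecke functor controls the others is familiar for eigensheaves \cite[1.5]{FGV}.

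\medskip\noindent
1.2.2 {\scshape Waldspurger periods\ } Like \cite{L1}, we follow Waldspurger's outline: Shimizu's identity, the Siegel--Weil formula, and an unfolding. The steps become shorter. The first Fourier coefficient of $\theta$ is read off from the Hecke property (Corollary~\ref{Cfirst}), so the explicit model of the theta-sheaf need not be extended beyond its original range, as is done in \cite[Sect.~2]{L1}. Shimizu's identity is proved directly on $\Pic Y\times\Bun_U$, without the theta-lifting functors for $\GO_4$ or the stacks attached to its tori. The Siegel--Weil formula is proved from scratch, and the decomposition theorem is not applied to $\Aut_E$.

Two more ideas are borrowed. Lemma~\ref{Lperv} adapts the acyclicity argument of \cite[6.1.2]{L1}. The smallness of the norm map, used in Proposition~\ref{PSW}, appears in \cite[4.3]{L1}, and its comparison with addition maps is also central in \cite{YZ}. No result of \cite{L1} is assumed. Apart from standard sheaf theory and the Satake equivalence, our inputs are the facts from \cite{D}, \cite{L2} and \cite{FGV} stated in 2.2, 3.3 and 4.1.

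\medskip\noindent
1.2.3 {\scshape Later work\ } The Hecke property is extended to higher rank in \cite{L3}, through the local Weil category. The period formula is extended to ramified coverings in \cite{L4}, along the lines of \cite{L1}. We do not treat these extensions. Clifford algebra actions on geometric periods are constructed in \cite{LW}. They are used in \cite{CW} to determine Gross--Prasad periods for split groups in the de Rham setting, which does not include Theorem~\ref{T2}.

\Sect{2. The theta kernel}

\Par 2.1 {\scshape Fourier coefficients\ } Let $\cP^n$ classify line bundles $L,Q$ on $X$ with $\deg(QL^{-1}\Omega)=n$ and an extension $\xi:\ 0\to L\to M_\xi\to Q\to0$. Let $\cS^n$ classify $L,Q$ and $s\in\H^0(X,QL^{-1}\Omega)$. For $F\in\D(\Bun_2)$ and any $n$ set
$$
\hat F(L,Q,s)=\int_\xi F(M_\xi)\,\psi(-\pair{s,\xi})[n-g+1],
$$
the integral being over the stack of extensions. For $n>4g-4$ the map $\cP^n\to\Bun_2$ is smooth, and $\cP^n$, $\cS^n$ are dual vector bundles of rank $n-g+1$ over the stack of pairs $(L,Q)$.

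Fix a connected open substack of finite type in $\Bun_2$. Over it, for $n\gg0$ of the right parity, each fibre of $\cP^n\to\Bun_2$ is a nonempty open part of a vector bundle over a component of $\Pic X$. So (a)--(c) give the following principle.
\begin{itemize}
\item[(F)] If $\hat F\in\P(\cS^n)$ for all $n\gg0$, then $F\in\P$. If also $\hat F\iso\hat F'$ for all $n\gg0$, then $F\iso F'$.
\end{itemize}
Since $\det M_\xi=LQ$, all this applies with parameters, that is, on $\Bun_2\times_{\Pic X}S$ for $S$ smooth.

\Par 2.2 For a family $W$ of bundles on $X$, let $\Delta(W)$ be the line bundle $\det\RG(X,W)$ on the base. Deligne's symmetric bimultiplicative pairing $\{\,,\}$ of line bundles satisfies, up to constant lines \cite[Sect.~7]{D},
\begin{equation}\label{del}
\begin{gathered}
\Delta(W\otimes W')\iso\Delta(W)^{\on{rk}W'}\Delta(W')^{\on{rk}W}\{\det W,\det W'\},\\
\Delta(A)^2\iso\{A,A\Omega^{-1}\}\quad\mbox{for }A\in\Pic X.
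\end{gathered}
\end{equation}

The theta-sheaf \cite{L2} is an object $\Theta=\Theta_g\oplus\Theta_s$ of $\P$ on the stack of pairs $(W,\rho)$, where $W$ carries a symplectic form $\wedge^2W\to\Omega$ and $\rho$ is a square root of $\Delta(W)$. Changing $\rho$ by a $\mu_2$-torsor twists $\Theta$ by the associated sign local system. If the invertible functions on the base are locally constant, this torsor is determined by its underlying line bundle.

A Lagrangian subbundle $\Lambda\subset W$ gives a square root $\Delta(\Lambda)$ and a boundary map $\partial:\H^0(W/\Lambda)\to\H^1(\Lambda)=\H^0(W/\Lambda)^*$. By \cite[Proposition~7]{L2}, over the locus $\H^0(\Sym^2\Lambda)=0$ one has
\begin{equation}\label{schr}
\Theta(W,\Delta(\Lambda))\iso\int_{\alpha\in\H^0(W/\Lambda)}\psi(\pair{\partial\alpha,\alpha})[\chi(W/\Lambda)].
\end{equation}
The involution $\alpha\mapsto-\alpha$ acts by $(-1)^{\chi(\Lambda)}$ on $\Theta_g$ and by the opposite sign on $\Theta_s$ \cite[Remark~3]{L2}. Suppose that $W=M_\xi\otimes R$, where $R$ carries a quadratic form $q$, and that $\Lambda=L\otimes R$. Then the phase in (\ref{schr}) is $\pair{q(\alpha),\xi}$, after rescaling $\alpha$ by a constant.

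\Par 2.3 For $(M,B)\in\cH$ equip $\phi_*B$ with the quadratic form $N$. As in \cite[3.2.1]{L1}, set
$$
\theta(M,B)=\Theta(M\otimes\phi_*B,\rho),\qquad\rho=\rho(M,B)=\Delta(\phi_*B)\Delta(M)\Delta(\det M)^{-1}.
$$
This makes sense: by (\ref{del}), $\Delta(M\otimes\phi_*B)\rho^{-2}\iso\{\det M,\cE\}\iso\{NB,\cE\}^{-1}$, which is trivial because $\phi^*\cE\iso\cO$. The stack $\cH\times_{\Bun_2}\cP^n$ is, for $n>4g-4$, a vector bundle over a union of components of $\Pic X\times\Pic Y$. So the invertible functions on it, and hence on $\cH$, are locally constant.

\begin{Lm}\label{Ltheta}
The complex $\theta$ lies in $\P(\cH)$ and is self-dual. For $n>4g-4$,
\begin{equation}\label{coef}
\hat\theta(L,Q,s;B)\iso\eta(L)\int_{\alpha\in\H^0(Y,\,\phi^*Q\otimes B),\ N\alpha=s}\Qlb[1-g].
\end{equation}
\end{Lm}

\begin{proof}
Take $\Lambda=L\otimes\phi_*B$. Its pull-back to $Y$ is a sum of line bundles of degree $4g-4-n<0$, so (\ref{schr}) applies. By (\ref{del}), $\Delta(\Lambda)\iso\Delta(\phi_*B)\{L,\cE Q^{-1}\}$ and $\rho\iso\Delta(\phi_*B)\{L,Q^{-1}\}$. The ratio $\{L,\cE\}$ restricts to $\cE$ along an Abel--Jacobi map, so its sign local system is $\eta(L)$. Thus
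\begin{equation}\label{model}
\theta(M_\xi,B)\iso\eta(L)\int_{\alpha\in\H^0(\phi^*Q\otimes B)}\psi(\pair{N\alpha,\xi})[n-2g+2],
\end{equation}
and (a) gives (\ref{coef}). Since $Y$ is connected, $N\alpha=0$ forces $\alpha=0$, so the homogeneous map $\alpha\mapsto N\alpha$ is finite. Its source is smooth, of dimension $g-1$ less than its target. Hence (\ref{coef}) is a self-dual object of $\P$. It is invariant under $s\mapsto-s$, as one sees by multiplying $\alpha$ by $\sqrt{-1}$. Now apply (F).
\end{proof}

\Sect{3. The pair $\GL_2,\GO_2$}

\Par 3.1 {\scshape Hecke property\ } For $Z\in X^{(d)}$ write $M\subset_ZM'$ for an upper modification with $\div(M'/M)=Z$, and set
$$
(T_ZF)(M)=\int_{M\subset_ZM'}F(M')[d].
$$
Throughout 3.1, $Z$ varies over the multiplicity free divisors of degree $d$.

\begin{Lm}\label{Lhecke}
For any $n$, the complex $\widehat{T_ZF}(L,Q,s)$ is a successive extension of the complexes
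$$
\int_{Z=Z_1+Z_2,\ \deg Z_1=i,\ s|_{Z_1}=0}\hat F(L(Z_1),Q(Z_2),s),\qquad0\le i\le d.
$$
In particular, it equals $\hat F(L,Q(Z),s)$ where $s$ has no zero on $Z$.
\end{Lm}

\begin{proof}
Stratify the modifications $M_\xi\subset_ZM'$ by the saturation $L(Z_1)$ of $L$ in $M'$. On a stratum, the pair $(\xi,M')$ amounts to an extension $\xi'$ of $Q(Z_2)$ by $L$. Namely, $\xi$ is its pull-back to $Q$, and $M'$ is its push-out along $L\to L(Z_1)$. One has $\pair{s,\xi}=\pair{s,\xi'}$. The $\xi'$ with a given push-out form a torsor under a vector space of dimension $i$, on which $s$ induces the linear form $s|_{Z_1}$. Integrate over this torsor by (a). The shift becomes $d+(n-g+1)-2i$, which is the one attached to $(L(Z_1),Q(Z_2))$.
\end{proof}

\begin{Pp}\label{Phecke}
On the stack classifying $Z,M,B$ and $\det M\otimes (NB)(Z)\iso\Omega$ one has
$$
(T_Z\theta)(M,B)\iso\int_{D\in Y^{(d)},\ \phi_*D=Z}\theta(M,B(D)).
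$$
\end{Pp}

\begin{proof}
Call the two sides $F$ and $F'$, and take $n\gg0$. Let $\cV$ be the smooth stack classifying $L,Q,B,D$ as above and $\alpha\in\H^0(\phi^*Q\otimes B(D))$. Let $\nu$ be the finite map sending such a point to $(L,Q,B,\phi_*D,N\alpha)$. Its image has codimension $g-1$, and $\hat F'=\nu_!\eta(L)[1-g]$ by (\ref{coef}). Let $\cS^\circ$ be the open locus where $s$ has no zero on $Z$. Since $\phi^*Q\otimes B(D)$ is globally generated, $\nu^{-1}(\cS^\circ)$ is dense in $\cV$. So $\hat F'\in\P$ is the intermediate extension from $\cS^\circ$.

On $\cS^\circ$, Lemma~\ref{Lhecke} gives $\hat F=\hat\theta(L,Q(Z),s;B)$. This is an integral over the $\alpha\in\H^0(\phi^*(Q(Z))\otimes B)$ with $N\alpha=s$. As a section of $QL^{-1}\Omega(Z)$, $s$ has a simple zero at each point of $Z$, so $\alpha$ vanishes at exactly one of the two points above it. Hence $\alpha\in\H^0(\phi^*Q\otimes B(D))$ for a unique $D$ over $Z$. Thus $\hat F\iso\hat F'$ on $\cS^\circ$.

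Everywhere, Lemma~\ref{Lhecke} and (\ref{coef}) show that $\hat F$ is a single sheaf placed in degree $g-1$. It is supported on the image of $\nu$. Indeed, in the term indexed by $(Z_1,Z_2)$ the section $\alpha$ of $\phi^*(Q(Z_2))\otimes B$ vanishes somewhere above each point of $Z_2$, so it again lies in some $\H^0(\phi^*Q\otimes B(D))$. The part of the support outside $\cS^\circ$ therefore has codimension at least $g$. So the restriction of $\hat F$ to the complement of $\cS^\circ$ is in strictly negative perverse degrees.

Finally, $F$ is self-dual, since it comes from $\theta$ by a smooth pull-back and a proper direct image. So the dual of $\hat F$ obeys the same estimate, and $\hat F$ is also the intermediate extension from $\cS^\circ$. Apply (F).
\end{proof}

\Par 3.2 {\it Proof of Theorem~\ref{T1}.} After the base change $Y\to X$, the complex $T'_V\theta$ is a sum of smooth pull-backs of $\theta$. So it lies in $\P$. Call $V$ {\it good} if $T_V\theta\iso T'_V\theta$.

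Proposition~\ref{Phecke} with $d=1$ says that $\St$ is good. By (\ref{coef}) and (F) one has $\theta(M(\pm x),B)\iso\eta_x\otimes\theta(M,B(\pm\phi^*x))$. As the permutation matrix has determinant $-1$, this says that $\det^{\pm1}$ is good.

Both $T$ and $T'$ are additive in $V$ and turn tensor products into compositions. For $T$ this is the Satake equivalence \cite{MV}, and for $T'$ it is clear from the definition. They commute with each other, because they act in different variables. So for good $V,V'$,
$$
T_VT_{V'}\theta\iso T_VT'_{V'}\theta\iso T'_{V'}T_V\theta\iso T'_{V'}T'_V\theta,
$$
and $V\otimes V'$ is good. If $V$ and $V\oplus V'$ are good, then so is $V'$, by (c). The decomposition $\Sym^a\otimes\St\iso\Sym^{a+1}\oplus(\Sym^{a-1}\otimes\det)$ now shows by induction that every $V$ is good.

Since $N(-1)=1$, the automorphism $-1$ of $B$ acts on each complex on $\cH_m$, compatibly with all morphisms. In (\ref{model}) it acts by $\alpha\mapsto-\alpha$. So it acts on $\theta_g$ and $T_V\theta_g$ by $(-1)^{\deg B}$, and on $T'_V\theta_g$ by $(-1)^{\deg B+m}$. The signs for $\theta_s$ are opposite. This gives the last assertion.\hfill$\square$

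\Par 3.3 {\scshape Two consequences\ } For a local system $E$ on $X$, let $\cL_E$ be Laumon's sheaf on the stack of torsion sheaves of length $d$ (\cite{La}, \cite[Sect.~2]{FGV}). It is a direct summand of the direct image of $E^{\boxtimes d}$ from the stack of torsion sheaves with a complete flag. On cyclic torsion sheaves it is $E^{(d)}$, evaluated at the divisor.

\begin{Cor}\label{Cav}
With $Z$ varying over the whole of $X^{(d)}$, one has
$$
\int_{M\subset_ZM'}\cL_E(M'/M)\,\theta(M',B)[d]\iso\int_{\phi_*D=Z}(\phi^*E)^{(d)}(D)\,\theta(M,B(D)).
$$
\end{Cor}

\begin{proof}
For multiplicity free $Z$ this is Proposition~\ref{Phecke} tensored by $E^{(d)}(Z)$. So it suffices to see that both sides are intermediate extensions from that locus. They are direct summands of the respective sides of
$$
\int_{\sum x_i=Z}E_{x_1}\cdots E_{x_d}\,(T_{x_1}\cdots T_{x_d}\theta)(M,B)\iso
\int_{\sum\phi y_i=Z}E_{\phi y_1}\cdots E_{\phi y_d}\,\theta\big(M,B({\textstyle\sum} y_i)\big),
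$$
which is the case $d=1$ of Proposition~\ref{Phecke}, iterated. The last complex is a finite direct image of $(\phi^*E)^{\boxtimes d}\boxtimes\theta$ from $Y^d\times\cH$. Hence it is such an intermediate extension.
\end{proof}

\begin{Cor}\label{Cfirst}
If $g\ge2$, then (\ref{coef}) also holds for $n=0$ over the locus $s\ne0$.
\end{Cor}

\begin{proof}
Put $C=\phi^*Q\otimes B$, which has degree zero. Choose an effective $D$ of degree $d>4g-4$ such that $Z=\phi_*D$ is multiplicity free. The section $s$ has no zeros. So Proposition~\ref{Phecke} for $B(-D)$, Lemma~\ref{Lhecke}, and (\ref{coef}) for $n=d$ give
\begin{equation}\label{first}
\bigoplus_{0\le D_1\le D}\hat\theta\big(L,Q,s;B(\sigma D_1-D_1)\big)\iso\eta(L)\int_{\alpha\in\H^0(C(\sigma D)),\ N\alpha=s}\Qlb[1-g].
\end{equation}
The zero divisor of such an $\alpha$ lies over $Z$. It therefore equals $\sigma D-\sigma D_1+D_1$ for some $D_1\le D$, and then $C\iso\cO(D_1-\sigma D_1)$.

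The map $y\mapsto\cO(y-\sigma y)$ is not constant, because the Prym variety has positive dimension. So, for a given $C$, a general $D$ has $C\not\iso\cO(D_1-\sigma D_1)$ for all $0<D_1\le D$. At a point where $C$ is nontrivial, (\ref{first}) for such a $D$ shows that both sides of (\ref{coef}) vanish. Now take $D$ general for $C=\cO$, and restrict (\ref{first}) to the closed locus where $C$ is trivial. The terms with $D_1\ne0$ vanish by what was just proved, and every $\alpha$ lies in $\H^0(C)$. What remains is (\ref{coef}).
\end{proof}

\Par 3.4 {\scshape Siegel--Weil formula\ } For $j\in\ZZ$ set
$$
\Eis^j(M)=\int_{A\subset M}\eta(A)[\deg M-2j+1-g],
$$
the integral being over the invertible subsheaves $A$ of degree $j$.

\begin{Pp}\label{PSW}
On $\Bun_2$ one has $\int_B\theta(M,B)[g-1]\iso\bigoplus_j\Eis^j(M)$.
\end{Pp}

\begin{proof}
Call the left side $F$. Fix a connected open substack of finite type $\cN\subset\Bun_2$, and take $n\gg0$. For $a+b=n$, let $I_{a,b}\in\P(\cS^n)$ be the intermediate extension from the locus $s\ne0$ of
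$$
\eta(L)\otimes\add_!(\Qlb\boxtimes\eta^{(b)})(\div s),\qquad\add:X^{(a)}\times X^{(b)}\to X^{(n)}.
$$
The zero section of $\cS^n$ has codimension $n-g+1>2g-2$. So a self-dual complex which lies in $\P$ off the zero section, and in degrees $\le2g-2$ along it, is an intermediate extension.

\Step{1} By (\ref{coef}), $\hat F=\eta(L)\int_{B,\alpha:\,N\alpha=s}\Qlb$. This is a proper direct image from a smooth stack of the same dimension as $\cS^n$, so it is self-dual. The fibres over $s=0$ are $\Bun_U$-torsors, of dimension $g-1$. Over $s\ne0$ the map is a base change of $Y^{(n)}\to X^{(n)}$, under which the direct image of $\Qlb$ is $(\Qlb\oplus\eta)^{(n)}$. Hence $\hat F\iso\bigoplus_{a+b=n}I_{a,b}$.

\Step{2} Let $\deg L<j\le\deg Q$. Put $a=\deg Q-j$ and $b=n-a$, so that $b>2g-2$. A subsheaf $A\subset M_\xi$ of degree $j$ maps isomorphically to some $Q(-Z)$ with $Z\in X^{(a)}$. Conversely, $Q(-Z)$ lifts to $M_\xi$ exactly when $\xi$ annihilates $\H^0(QL^{-1}\Omega(-Z))$, and the lift is unique. This space has dimension $b-g+1$, so (a) gives
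$$
\Eis^j(M_\xi)\iso\int_{Z,\,s:\ s|_Z=0}\eta(Q(-Z))\,\psi(\pair{s,\xi})[n-g+1].
$$
Thus $\widehat{\Eis^j}=\int_{Z:\,s|_Z=0}\eta(Q(-Z))$, which is self-dual for the same reason as $\hat F$. Its stalks at $s=0$ are $\RG(X^{(a)},\eta^{(a)})=\wedge^a\H^1(X,\eta)[-a]$, and these vanish for $a>2g-2$. For $s\ne0$ one has $Q(-Z)\iso L\Omega^{-1}(\div s-Z)$. Hence $\widehat{\Eis^j}\iso I_{a,b}$.

\Step{3} The remaining terms vanish over the preimage of $\cN$ in $\cP^n$. If $j>\deg Q$, there is no subsheaf of degree $j$. If $j\le\deg L$, the subsheaves form a projective bundle over the Picard variety, and $A\eta$ has no cohomology. If $b\le2g-2$, then $I_{a,b}\iso I_{b,a}\otimes\eta(QL^{-1})$. By Step~2 its Fourier transform is a twist of $\Eis^{\deg Q-b}$. This vanishes over $\cN$, because $\deg Q\gg0$.

So the two sides have isomorphic pull-backs over $\cN$, and these lie in $\P$. Apply (b) and (c).
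\end{proof}

\Sect{4. Waldspurger periods}

\Par 4.1 Let $E,\cJ$ be as in Theorem~\ref{T2}. Since $E$ is irreducible, $g\ge2$.

We first reduce to the case where $\det E$ and $\cJ$ are trivial. As $\pi_1(X)^{ab}$ is torsion free, $\det E$ has a square root $\kappa$. Replacing $(E,\cJ)$ by $(E\otimes\kappa^{-1},\cJ\otimes\phi^*\kappa^{-1})$ changes neither $A\cJ^{-1}\otimes\phi_1^*\Aut_E$ nor $\cJ\otimes\phi^*E^*$. After this $N(\cJ)$ is trivial, so $A\cJ^{-1}\iso e_\phi^*\Xi$ for a character sheaf $\Xi$ on $\Bun_U$. Tensoring by $\Xi$ commutes with convolution, and $m_d^*\Xi\iso\cJ^{(d)}$. So we may assume $\cJ$ trivial as well. Note that now $E^*\iso E$.

Put $f=\Aut_E[-\dim\Bun_2]$. We use the following properties from \cite{FGV} (see the proof of 1.5, and 3.1, 7.9, Sect.~9).
\begin{itemize}
\item[(A1)] $f\in\P(\Bun_2)$, and $f(M\otimes A)\iso f(M)$ for $A\in\Pic X$.
\item[(A2)] $(T_Zf)(M)\iso E^{(d)}(Z)f(M)$ on $X^{(d)}\times\Bun_2$.
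\item[(A3)] On the stack of invertible subsheaves $L\subset M$, with $d=\deg M-2\deg L+2g-2$,
$$
f(M)\iso\int_{L\subset M_\xi\subset M}\psi(\xi)\,\cL_E(M/M_\xi)[d-g+1].
$$
Here $\xi$ is an extension of $L\Omega^{-1}$ by $L$, with class in $\H^1(X,\Omega)=k$. If $d<0$, this means $f(M)=0$.
\end{itemize}
In particular, in each degree $f$ is extended by zero from an open substack of finite type. On $\cP^n$, formula (A3) reads
\begin{equation}\label{whit}
f(M_\xi)\iso\int_{0\ne s\in\H^0(QL^{-1}\Omega)}\psi(\pair{s,\xi})\,E^{(n)}(\div s)[n-g+1].
\end{equation}
So $\int_\xi f(M_\xi)=0$, that is, $f$ is cuspidal.

\Par 4.2 {\scshape Perversity}

\begin{Lm}\label{Lperv}
The complex $f(\phi_*B)$ lies in $\P(\Pic Y)$.
\end{Lm}

\begin{proof}
Fix $d>4g-4$, and let $\cX$ classify $B$ and an upper modification $\phi_*B\subset M$ of length $d$. We claim that the map $\cX\to\Bun_2$ given by $M$ is smooth. By adjunction, $\cX$ is open in the relative scheme of invertible subsheaves $B\subset\phi^*M$. If $B(D)$ is the saturation, then $\phi_*B(D)\subset M$, so $\deg D\le d$. Hence the locally free quotient of $B^{-1}\otimes(\phi^*M/B)$ has degree $2d-\deg D>4g-4=\deg\Omega_Y$. So the obstruction space $\H^1(Y,B^{-1}\otimes(\phi^*M/B))$ vanishes.

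Locally in the smooth topology, use a graph to factor $\phi_1$ as $S_0\hookrightarrow S\to\Bun_2$. Here the second map is smooth, and $S_0$ is the zero fibre of a smooth map $S\to\A^c$. Let $\cX_S\to S$ be the smooth proper scheme of upper modifications of length $d$. By the claim, the map $\cX_S\to\Bun_2\times\A^c$ given by the modified bundle is smooth at all points over $S_0$. After shrinking $S$ around $S_0$, it is smooth everywhere.

So the pull-back of $f$ along this map is universally locally acyclic over $\A^c$. The same then holds for its proper direct image to $X^{(d)}\times S$, which is $E^{(d)}\boxtimes f|_S[-d]$ by (A2), and hence for $f|_S$. The restriction of such an object of $\P$ to a fibre lies in $\P$ \cite[5.1.2]{BG}.
\end{proof}

By (A1) and (b), there is a unique $K\in\P(\Bun_U)$ with $K(e_\phi B)\iso f(\phi_*B)$. The perverse sheaf $\cK=K[g-1]$ is the one required in Theorem~\ref{T2}.

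\Par 4.3 {\scshape Shimizu's identity\ } From now on, $\int_M$ is the integral along $\cH\to\Pic Y$.

\begin{Pp}\label{Pprod}
For $(B,C)\in\Pic Y\times\Bun_U$ one has
$$
K(C)\,K(e_\phi(B)C^{-1})\iso\int_Mf(M)\,\theta(M,B)\,\theta(M,BC)[3g-3].
$$
\end{Pp}

\begin{proof}
Fix $\deg B$ and a component $\Bun_U^a$, and take $d\gg0$ of parity $a$. Let $Y^\circ\subset Y^{(d)}$ consist of the $D$ disjoint from $\sigma D$. It classifies $B_1\in\Pic^dY$ with a nowhere vanishing section of $\phi_*B_1$. So the map $D\mapsto C=e_\phi(\cO(D))$ is smooth and surjective onto $\Bun_U^a$, with connected fibres. The left side lies in $\P$, so by (b) we may pull back to $Y^\circ$.

Put $V_1=\phi_*\cO(D)$, $V_2=\phi_*B(-D)$ and $\delta_i=\det V_i$. Let $\xi$ be the extension $0\to\cO\to V_1\to\delta_1\to0$. The left side is now $f(V_1)f(V_2)$.

\Step{1} On $\cH\times\cH$ one has
$$
\theta(M,B)\,\theta(M',B')\iso\Theta\big((M\otimes\phi_*B)\oplus(M'\otimes\phi_*B'),\ \rho(M,B)\rho(M',B')\big).
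$$
This follows from (b), (c) and (\ref{schr}), applied to the direct sum of the two Lagrangians used in Lemma~\ref{Ltheta}. We take $M'=M$ and $B'=BC$.

The projection formula gives $V_1\otimes V_2\iso\phi_*B\oplus\phi_*(BC)$. Under it, the determinant form on $V_1\otimes V_2$ becomes the difference of the two norm forms. The sign disappears if we multiply the second summand by $\sqrt{-1}$. So the symplectic bundle above is $V_1\otimes V_2\otimes M$, and it has the Lagrangian subbundle $\Lambda=\cO\otimes V_2\otimes M$.

Let us compare the square roots. Put $A=\det M$, so that $A\delta_1\delta_2\iso\Omega$. By (\ref{del}),
$$
\Delta(V_1\otimes V_2)\iso\Delta(V_2)\Delta(\delta_1\otimes V_2)\iso\Delta(V_2)^2\{A,\delta_1\}^{-1},\qquad\Delta(A)^{-2}\iso\{A,\delta_1\delta_2\}.
$$
Hence $\rho(M,B)\rho(M,BC)\iso\Delta(V_2)^2\Delta(M)^2\{A,\delta_2\}\iso\Delta(\Lambda)$. The complement of $Y^\circ$ in $Y^{(d)}$ is an irreducible divisor, so the invertible functions on $\cH\times Y^\circ$ are locally constant. Thus the two square roots are isomorphic.

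As $d\gg0$, we have $\H^0(\Sym^2\Lambda)=0$ on the open substack of finite type carrying $f(M)$. Put $V=V_2\otimes(\delta_1\delta_2)^{-1}$, so that $\H^0(\delta_1\otimes V_2\otimes M)=\Hom(V,M)$. This space has dimension $2d$. By (\ref{schr}), the right side of the proposition is
\begin{equation}\label{cube}
\int_M\int_{t:V\to M}f(M)\,\psi(\pair{\det t,\xi})[2d+3g-3].
\end{equation}

\Step{2} The locus $\det t=0$ does not contribute to (\ref{cube}). We check this on stalks. For any line bundle $L$ one has $\int_M\int_{L\hookrightarrow M}f(M)=0$, as one sees by stratifying according to the saturation of $L$ and using cuspidality. This disposes of the $t$ of rank one, which we group according to their kernel. The locus $t=0$ contributes $I=\int_Mf(M)$. For $L$ very negative, $\Hom(L,M)$ has constant dimension $r>0$ wherever $f(M)\ne0$. The vanishing just noted then gives $I[-2r]\iso I$. Since $I$ is bounded above, $I=0$.

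\Step{3} A pair $(M,t)$ with $\det t\ne0$ is the same as a nonzero $s\in\H^0(\delta_1\Omega)$ together with a modification $V\subset_{\div s}M$. Put $n=d+2g-2$. By (A2), the complex (\ref{cube}) is
$$
f(V)\int_{s\ne0}\psi(\pair{s,\xi})\,E^{(n)}(\div s)[n-g+1].
$$
By (A1) and (\ref{whit}), this is $f(V_2)f(V_1)$.
\end{proof}

\Par 4.4 {\it Proof of Theorem~\ref{T2}.} Call the two sides of (\ref{main}) $F$ and $F'$.

\Step{1} We show that $e_\phi^*F\iso e_\phi^*F'$. Integrate Proposition~\ref{Pprod} over $C$. Since $BC$ runs through the fibre of $\cH\to\Bun_2$ over $M$, Proposition~\ref{PSW} gives
$$
F(e_\phi B)\iso\bigoplus_d\int_M\int_{L\subset M}\eta(L)\,f(M)\,\theta(M,B)[d+g-1],
$$
where $d=\deg M-2\deg L+2g-2$. Insert (A3), and then apply Corollary~\ref{Cav} to the modification $M_\xi\subset M$. The terms with $d<0$ vanish. With $Q=L\Omega^{-1}$, the term of index $d\ge0$ becomes
$$
\int_{L,\,D,\,\iota}\eta(L)\,(\phi^*E)^{(d)}(D)\int_\xi\psi(\xi)\,\theta(M_\xi,B(D))[d],
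$$
where $D\in Y^{(d)}$ and $\iota:LQ\otimes N(B(D))\iso\Omega$. By Corollary~\ref{Cfirst}, the integral over $\xi$ is $\eta(L)\int_\alpha\Qlb[d]$, taken over the sections $\alpha$ of $\phi^*Q\otimes B(D)$ with $N\alpha=-1$. Such an $\alpha$ is a trivialization, and the equation $N\alpha=-1$ determines $\iota$ from it. So we are integrating $(\phi^*E)^{(d)}(D)[d]$ over the stack of triples
$$
Q\in\Pic X,\qquad D\in Y^{(d)},\qquad\phi^*Q\otimes B\iso\cO(-D).
$$
As $B$ varies, this is $Y^{(d)}\times_{\Bun_U}\Pic Y$. The claim follows by base change.

\Step{2} We remove $e_\phi^*$. Rigidifying line bundles at a point gives a map $h:\Jac^jY\to\Bun_U^{j\bmod 2}$ from the Picard variety. It factors through $e_\phi$ and is a torsor under $\Jac X$. Since $\Jac X\to\Jac Y$ has finite kernel, the cohomology of $\Jac^jY$ surjects onto that of each fibre of $h$. By Leray--Hirsch, $h_*\Qlb$ is the constant complex $H=\RG(\Jac X,\Qlb)$.

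The complex $F$ is bounded and constructible, and by Step~1 so is $F'$. Applying $h_*$ to $h^*F\iso h^*F'$ gives $F\otimes H\iso F'\otimes H$. The multiplicities in $F$ of the shifts of a given indecomposable complex form a Laurent polynomial. Tensoring by $H$ multiplies it by a fixed nonzero Laurent polynomial. So $F\iso F'$ by (c). This proves (\ref{main}).

\Step{3} Return to general $E,\cJ$. The formula for the periods follows from (\ref{main}) by the K\"unneth formula. A nonzero map between $\cJ$ and $\phi^*E$, in either direction, would give $E\iso\phi_*\cJ$ by adjunction and irreducibility. Then $\det E\iso N(\cJ)\otimes\eta$, contrary to $\det E\iso N(\cJ)$. So $\cJ\otimes\phi^*E^*$ has cohomology in degree one only, and
$$
\RG\big(Y^{(d)},(\cJ\otimes\phi^*E^*)^{(d)}\big)[d]\iso\wedge^d\H^1(Y,\cJ\otimes\phi^*E^*).\eqno{\square}
$$

\end{document}
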